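\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\crefname{lemma}{Lemma}{Lemmas}
\crefname{proposition}{Proposition}{Propositions}

\newcommand{\FVR}{\mathrm{FVR}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\avg}{\frac1n\sum_{i\in N}}
\allowdisplaybreaks

\title{The Proportional Veto Principle for All Thresholds\\ Below the Proportional Share}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
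\maketitle

\begin{abstract}
Flexible-voter representation (FVR) bounds the fraction of voters who approve an $s$-fraction of the candidates and yet approve fewer than $t$ of the $k$ winners.
The best bound is known for each $t$, but no rule attains it for all $t$.
We show that for large committees, this conflict changes character at the proportional share $t=sk$.
Below the share it disappears: one rule is within a factor $1+o(1)$ of optimal for all $s$ and $t$ at once, for all groups that are not exponentially small.
Above the share the same rule is within a factor $2+o(1)$, and no rule is within a factor below $3/2$ for all thresholds.
The proof gives a way to correct a random sample so that the errors of an arbitrary population have Gaussian tails, with leading constant one, in a single outcome.
\end{abstract}

\section{Introduction}

A collective decision is hard to defend when many people who would have accepted most alternatives are opposed to it.
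For ranked ballots, this concern is addressed by the proportional veto core of \citet{Moul81}.
For approval ballots, \citet{HPS25} proposed \emph{flexible-voter representation (FVR)}.
They call a voter \emph{$s$-flexible} if at least an $s$-fraction of the candidates appear on her ballot, and ask how many such voters a rule may disappoint.
With one winner, their answer is complete: a fraction $1-s$ is unavoidable, and a single scoring rule meets this bound for every $s$.

With $k$ winners, disappointment comes in degrees.
A voter may approve no member of the committee, only a few, or slightly fewer than she could have hoped for.
Each degree is described by a threshold $t$, the voter being disappointed if she approves fewer than $t$ members.
\citet{HPS25} determined the best guarantee for each pair $(s,t)$ and gave, for each $t$, a rule that attains it for all $s$.
They also proved that no rule attains it for all $t$.
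The designer of an election therefore has to commit to one degree of disappointment in advance, although there is rarely a reason to care about just one.
How much is lost by protecting voters at all thresholds together?

A natural attempt is to draw the committee uniformly at random, since this meets every optimal bound in expectation.
However, a single draw need not come close.
Suppose that the voters form two equal blocs, which approve complementary halves of the candidates.
If the draw favors one bloc by one standard deviation, then $50\%$ of the voters fall below a threshold for which the optimal guarantee is about $16\%$.
At two standard deviations, it is $50\%$ against about $2\%$.
Here the remedy is to balance the blocs.
In general, though, the electorate may contain exponentially many overlapping blocs, which cannot all be balanced, and the blocs that matter differ from one threshold to the next.

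In this paper, we show that these demands can be reconciled for large committees.
The dividing line is the \emph{proportional share} $sk$, the number of members that a voter with flexibility $s$ approves in an average committee.

\subsection{Overview of Results}

In \Cref{sec:multi}, we state our results on FVR.
We begin with a lower bound.
A rule that has to serve thresholds on both sides of the proportional share loses a constant factor, and this factor can be as large as $3/2$ (\Cref{thm:lower}).
A loss occurs as soon as the thresholds exceed the share by a fixed multiple of the standard deviation $\sqrt{ks(1-s)}$, however small the multiple is.

Our main result shows that this is asymptotically the only obstacle (\Cref{thm:main}).
Suppose that there are at least $k^2$ candidates.
Then a single rule is within a factor $1+o(1)$ of the optimal guarantee for all $s\in[2/\sqrt k,\,1-2/\sqrt k]$ and all $t\le sk-o(\sqrt{ks(1-s)})$ simultaneously.
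For all larger $t$, it is within a factor $2+o(1)$.
The only exception is that the rule does not promise fractions smaller than $\exp(-k^{\gamma})$, for an absolute constant $\gamma>0$.
This exception is vacuous if there are fewer than $\exp(k^\gamma)$ voters.
For comparison, adding up the $k$ scores that \citet{HPS25} use for the individual thresholds gives a factor of $k$.

In \Cref{sec:sampling}, we prove the sampling theorem behind the rule (\Cref{thm:sampling}).
It concerns an arbitrary family of bounded functions of mean zero and variance at most one.
We find one sample such that, at every level $\lambda$ in a wide range, the fraction of functions with standardized error above $\lambda$ is at most $1+o(1)$ times the Gaussian tail.
The procedure is randomized and uses only linear algebra.
It draws almost all candidates uniformly at random, and uses the last few seats to cancel a carefully chosen part of the sampling error.

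\subsection{Additional Discussion}

The closest work is that of \citet{HPS25}, whose model, benchmark, and two-bloc instance we use.
Their multi-winner algorithm applies the method of conditional expectations to one objective.
Our task is to control many objectives without paying for their number.
Veto principles for committees and rankings under ranked ballots were recently studied by \citet{AGL26} and \citet{MK26}.
Justified representation \citep{ABCE17} and the core \citep{BGP26} protect groups that can agree on candidates, whereas FVR requires no agreement.

Several ingredients of our proof have a history.
Removing the noise in a few dangerous directions is a standard idea in algorithmic discrepancy theory \citep{LM15}, and tracking the covariance of an exponentially tilted population is reminiscent of stochastic localization \citep{Eld13}.
We compare sums with Gaussians by Lindeberg's method, we majorize indicators by convex functions as in \citet{Ben04}, and one of our potentials is a rescaled $G$-normal distribution function \citep{Peng07}.
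Balancing designs such as the Gram--Schmidt walk \citep{BDGL18,HSSZ24} give each function a sub-Gaussian error \emph{over the randomness of the design}.
We instead bound the distribution of errors across the population in one outcome, at all levels, with the exact Gaussian constant.

\section{Multi-Winner Voting}
\label{sec:multi}

\subsection{Preliminaries}

An instance has a set $N$ of $n$ voters, a set $M$ of $m$ candidates, and an approval set $A_i\subseteq M$ for each voter $i$.
Her flexibility is $f_i:=|A_i|/m$, and she is \emph{$s$-flexible} if $f_i\ge s$.
A \emph{$k$-committee rule} maps every instance to a set $W$ of $k$ candidates.
For $t\in\{1,\dots,k\}$, voter $i$ \emph{$t$-disapproves} $W$ if $|A_i\cap W|<t$.
Let $\FVR(R,s,t,m)$ be the supremum, over instances with $m$ candidates, of the fraction of all voters who are $s$-flexible and $t$-disapprove the committee chosen by the rule $R$.

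Let $\OPT(s,t,m)$ be the probability that a uniformly random $k$-committee contains fewer than $t$ members of a fixed set of $\lceil sm\rceil$ candidates.
\citet[Theorem~3.1]{HPS25} proved that $\FVR(R,s,t,m)\ge\OPT(s,t,m)$ for every rule $R$, and that for each $(s,t)$ some rule achieves equality.

We write $\sigma_s:=\sqrt{ks(1-s)}$, and denote the standard normal density and distribution function by $\varphi$ and $\Phi$.
Throughout, $Z$ is a standard normal variable and $x_+:=\max\{x,0\}$.
We use the standard estimates
\begin{equation}\label{eq:mills}
\frac{\varphi(\lambda)}{\lambda+1}\le\Phi(-\lambda)\le\frac{\varphi(\lambda)}{\lambda}
\qquad\text{and}\qquad
\Phi(-\lambda+x)\le e^{(\lambda+1)x}\,\Phi(-\lambda)
\qquad(\lambda>0,\ x\ge0).
\end{equation}
The benchmark has the following normal approximation.
Its proof, like all others omitted from the main text, is in \Cref{app:omitted}.

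\begin{lemma}\label{lem:normal}
Let $m\ge k^2$, let $sm$ be an integer, and let $X$ be the number of members that a uniformly random $k$-committee shares with a fixed set of $sm$ candidates.
As $\sigma_s\to\infty$, uniformly for $|x|\le\sigma_s^{1/10}$,
\[
\Pr[X\le sk-x\sigma_s]=(1+o(1))\,\Phi(-x).
\]
\end{lemma}

\subsection{Lower Bound}

We first show that thresholds above the proportional share conflict with those below it, even for large committees.

\begin{theorem}\label{thm:lower}
Fix $\beta>0$, and let $t_+:=\lceil k/2+\beta\sigma_{1/2}\rceil$ and $t_-:=k+1-t_+$.
As $k\to\infty$, every $k$-committee rule $R$ and every even $m\ge k^2$ satisfy
\[
\max_{t\in\{t_-,t_+\}}\frac{\FVR(R,1/2,t,m)}{\OPT(1/2,t,m)}
\ \ge\ \min\left\{\frac1{\Phi(\beta)},\ \frac1{2\Phi(-\beta)}\right\}-o(1).
\]
The minimum exceeds $1$ for every $\beta>0$, and equals $3/2$ when $\Phi(\beta)=2/3$.
\end{theorem}

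\begin{proof}
Let two equal blocs of voters approve complementary halves of $M$, so that every voter is $1/2$-flexible.
If both blocs approve fewer than $t_+$ winners, then $\FVR(R,1/2,t_+,m)=1$.
Otherwise, one bloc approves at most $k-t_+<t_-$ winners, so $\FVR(R,1/2,t_-,m)\ge1/2$.
By \Cref{lem:normal}, the optimal guarantees for $t_+$ and $t_-$ tend to $\Phi(\beta)$ and $\Phi(-\beta)$, respectively.
\end{proof}

\subsection{A Simultaneously Near-Optimal Rule}

We now state our main result.
The parameter $D$ is a lower bound on the variance $\sigma_s^2$.
It may be a large constant or may grow with $k$.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ with the following property.
For every $\varepsilon>0$, every sufficiently large $D$, and every $k$, there is a $k$-committee rule $R$ such that for all $m\ge k^2$, all $s$ with $\sigma_s^2\ge D$, and all $t\in\{1,\dots,k\}$:
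\begin{enumerate}
\item[(i)] if $t\le sk-D^{-c}\sigma_s$, then
$\FVR(R,s,t,m)\le\max\bigl\{(1+\varepsilon)\OPT(s,t,m),\ \exp(-D^c)\bigr\}$;
\item[(ii)] otherwise, $\FVR(R,s,t,m)\le(2+\varepsilon)\OPT(s,t,m)$.
\end{enumerate}
\end{theorem}

Taking $D=\sqrt k$ gives the statement in the introduction.
The factor in (i) cannot be below $1$, and by \Cref{thm:lower}, the range in (i) cannot be extended to $t\le sk+\beta\sigma_s$ for any fixed $\beta>0$.

We derive \Cref{thm:main} from a statement that does not mention voting.
For functions on $M$, let $\ip{g}{g'}:=\frac1m\sum_{x\in M}g(x)g'(x)$ and $\|g\|:=\ip gg^{1/2}$.
Let $\mathcal H$ be the space of functions with mean zero.

\begin{theorem}\label{thm:sampling}
Let $L$ be a large integer, let $J:=L^{60}$, and let $k\ge J^{20}$.
Suppose that the functions $v_i\in\mathcal H$, for $i\in N$, satisfy $\|v_i\|\le1$ and $\|v_i\|_\infty\le B:=\sqrt k/J^{10}$.
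Then there is a random sequence $c_1,\dots,c_k\in M$ such that
\begin{enumerate}
\item[(a)] conditionally on $c_1,\dots,c_{j-1}$, the draw $c_j$ takes each value with probability at most $2/m$; and
\item[(b)] with probability $1-o(1)$, every $\lambda\in[1/L,L]$ satisfies
\[
\frac1n\Bigl|\Bigl\{i\in N:\ \sum_{j=1}^k v_i(c_j)\ge\lambda\sqrt k\Bigr\}\Bigr|\le(1+o(1))\,\Phi(-\lambda).
\]
\end{enumerate}
Both $o(1)$ terms tend to zero as $L\to\infty$, uniformly in all other parameters.
\end{theorem}

\begin{proof}[Proof of \Cref{thm:main}]
Let $c:=1/5000$ and $L:=\lfloor(D/2)^{1/1200}\rfloor$, so that $J^{20}\le D/2$.
We may assume $k\ge D$, since otherwise no $s$ qualifies.
Asymptotics refer to $D\to\infty$.

Fix an instance with $m\ge k^2$.
Call an integer $\ell$ \emph{admissible} if $\sigma^2_{\ell/m}\ge D/2$.
The admissible integers form an interval.
Since $k/m\le1$, this interval contains $\lceil sm\rceil$ whenever $\sigma_s^2\ge D$.
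If a ballot is larger than every admissible integer, shrink it to the largest admissible size.
This preserves $s$-flexibility for all relevant $s$ and can only create disapproval.
If a ballot is smaller than every admissible integer, its voter is not $s$-flexible for any relevant $s$, and we set $v_i:=0$.
For the other voters, set
\[
v_i:=\frac{f_i-\mathbf 1_{A_i}}{\sqrt{f_i(1-f_i)}}.
\]
Then $v_i\in\mathcal H$, $\|v_i\|=1$, and $\|v_i\|_\infty\le\sqrt{2k/D}\le B$.

Apply \Cref{thm:sampling}.
By (a), the expected number of draws that repeat an earlier draw is at most $k^2/m\le1$.
Hence some outcome satisfies (b) and has at most $10$ repeats.
The rule selects the candidates drawn in this outcome and fills the remaining seats arbitrarily.

Fix $s$ and $t$ as in (i).
Put $\bar s:=\lceil sm\rceil/m$ and $\lambda:=(\bar sk-t)/\sigma_{\bar s}$.
Since $|\sigma_{\bar s}^2-\sigma_s^2|\le1$, we have $\lambda\ge D^{-c}/2\ge2/L$.
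An $s$-flexible voter $i$ who $t$-disapproves the committee approves at most $t+9$ of the $k$ draws.
For $\alpha\in[0,1]$, the function $f\mapsto(f-\alpha)/\sqrt{f(1-f)}$ is nondecreasing, as its derivative has the sign of $f(1-\alpha)+\alpha(1-f)$.
Using this with $\alpha=(t+9)/k<\bar s$, we get
\[
\frac1{\sqrt k}\sum_{j=1}^kv_i(c_j)\ \ge\ \frac{f_ik-t-9}{\sigma_{f_i}}\ \ge\ \frac{\bar sk-t-9}{\sigma_{\bar s}}\ \ge\ \lambda-L^{-3}.
\]
If $\lambda\le L$, then by (b) and \eqref{eq:mills}, these voters make up a fraction of at most $(1+o(1))\Phi(-\lambda)$.
This is $(1+o(1))\OPT(s,t,m)$ by \Cref{lem:normal}.
If $\lambda>L$, the fraction is at most $2\Phi(-L+1)\le\exp(-D^c)$.

In case (ii), we have $t-1\ge\bar sk-o(\sigma_{\bar s})$.
\Cref{lem:normal} then gives $\OPT(s,t,m)\ge1/2-o(1)$, while $\FVR(R,s,t,m)\le1$ always holds.
\end{proof}

\section{Balanced Sampling}
\label{sec:sampling}

In this section, we prove \Cref{thm:sampling}.
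We continue to call the indices $i$ voters.
A large value of $\sum_jv_i(c_j)$ is bad for voter $i$.

\subsection{Preliminaries}

All operators act on $\mathcal H$, and $g\otimes g$ is the operator $g'\mapsto\ip{g}{g'}g$.
For a positive semidefinite operator $G$, define
\[
\res(G):=(I+G)^{-1}\qquad\text{and}\qquad\cut(G):=I-\res(G)=G\res(G).
\]
One may think of $\cut(G)$ as a soft projection onto the directions in which $G$ is large.
Both operators lie between $0$ and $I$, and $\tr\cut(G)\le\tr G$.
Moreover, if $0\preceq G'\preceq G$, then
\begin{equation}\label{eq:res}
\res(G)\preceq\res(G')\qquad\text{and}\qquad\res(G)\,G'\res(G)\preceq I.
\end{equation}

We use the parameters
\[
a:=\ln L,\qquad\delta:=a^{-1/8},\qquad\kappa:=1-3\delta,\qquad\omega:=L^{-3},
\]
and the grid $\Lambda$ consisting of the $L^3$ multiples of $L^{-2}$ in $(0,L]$.
Let $q:=\lfloor(k-k/J)/J\rfloor$, $k_1:=Jq$, and $k_2:=k-k_1$.
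Then $k_1\ge k/2$ and $k/J\le k_2\le2k/J$.

The first $k_1$ draws are independent and uniform, and are grouped into $J$ blocks of $q$ draws.
The error of block $r$ is the vector $\xi_r\in\mathcal H$ defined by
\[
\ip{g}{\xi_r}=\frac1{\sqrt{k_1}}\sum_{c_j\text{ in block }r}g(c_j)\qquad\text{for all }g\in\mathcal H.
\]
It has mean zero and covariance $I/J$.
Let $\mathcal F_r$ denote the history of the first $r$ blocks.

\subsection{The Procedure}

The procedure is presented as \Cref{alg:sampling}.
It passes the error of each block through a linear filter.
The part that passes is added to the voters' \emph{scores} $Y_{i,r}$.
The rest accumulates in a vector $e$, which the last $k_2$ draws cancel.

\begin{algorithm}[htb]
\caption{Balanced Sampling}
\label{alg:sampling}
\begin{algorithmic}
\State $K_*\gets\avg v_i\otimes v_i$ and $F_*\gets\res(J^2K_*)$
\State $u_i\gets F_*v_i$ and $Y_{i,0}\gets0$ for all $i$; \ $e\gets0$
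\For{$r=0,\dots,J-1$}
\State $w^\lambda_{i,r}\gets\exp\bigl(\lambda Y_{i,r}-\frac{\lambda^2r}{2J}\bigr)$ for all $i$ and all $\lambda\in\Lambda$
\State $w_{i,r}\gets\sum_{\lambda\in\Lambda}w^\lambda_{i,r}$ and $\Omega_r\gets\avg w_{i,r}$
\State $K_r\gets\frac1{n\Omega_r}\sum_{i\in N}w_{i,r}\,u_i\otimes u_i$
\State $\Pi_r\gets\cut\bigl(J^2(K_0+\dots+K_r)\bigr)$ and $F_r\gets\res(\delta\Pi_r+JK_r)$
\State Draw block $r+1$ uniformly at random, and let $\xi_{r+1}$ be its error.
\State $Y_{i,r+1}\gets Y_{i,r}+\ip{F_ru_i}{\xi_{r+1}}$ for all $i$
\State $e\gets e+(I-F_*F_r)\xi_{r+1}$
\EndFor
\State Let $\hat e$ be the function $e\cdot\mathbf 1[\,|e|\le J^5B\,]$ minus its mean.
\State Draw $k_2$ candidates independently, choosing $x$ with probability $\frac1m\bigl(1-\frac{\sqrt{k_1}}{k_2}\hat e(x)\bigr)$.
\end{algorithmic}
\end{algorithm}

To gain some intuition, note that the weight $w_{i,r}^\lambda$ measures how much voter $i$ is at risk of ending with a score near $\lambda$.
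The term $JK_r$ removes the noise in those directions that would move many endangered voters together.
As a result, averages over the population hardly fluctuate, and all levels $\lambda$ can be controlled at once.

Removing noise is not always helpful, however.
A voter whose score has just passed $\lambda$ needs noise in order to come back.
The term $\delta\Pi_r$ deals with this problem.
It removes only a small part of the noise, but does so earlier, in many more directions, and permanently.
We will see that the voters it affects noticeably are unlikely to reach $\lambda$, while the others retain almost all of their noise.
For small $\lambda$ there is too little time for this argument, and the fixed filter $F_*$ takes over its role.

Let $X_{i,r}:=Y_{i,r+1}-Y_{i,r}$.
Given $\mathcal F_r$, this increment has mean zero and variance $V_{i,r}/J$, where $V_{i,r}:=\|F_ru_i\|^2\le1$.
Let $T_r:=\cut(JK_r)$.
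Since $\tr K_r\le1$, we have $\tr T_r\le J$.

\begin{lemma}\label{lem:variance}
For every voter $i$ and all $r_0\le r<J$,
\[
(1-2\delta)\|u_i\|^2-2\ip{u_i}{T_ru_i}\ \le\ V_{i,r}\ \le\ \|u_i\|^2-\frac\delta2\ip{u_i}{\Pi_{r_0}u_i}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:res}, we have $\Pi_r\succeq\Pi_{r_0}$, and hence $F_r^2\preceq F_r\preceq\res(\delta\Pi_{r_0})\preceq I-\frac\delta2\Pi_{r_0}$.
This is the upper bound.
For the lower bound, $I+\delta\Pi_r+JK_r\preceq(1+\delta)(I+JK_r)$ implies $F_r\succeq(1-\delta)(I-T_r)$.
Therefore $F_r^2\succeq2F_r-I\succeq(1-2\delta)I-2T_r$.
\end{proof}

The next lemma collects the moment bounds that we need.
We define $w_{i,J}^\lambda$ and $\Omega_J$ by the same formulas as in the algorithm.

\begin{lemma}\label{lem:moments}
The following hold for all $i\in N$ and $\lambda\in\Lambda$.
\begin{enumerate}
\item[(a)] $\E\bigl[|X_{i,r}|^je^{\lambda|X_{i,r}|}\mid\mathcal F_r\bigr]=O(J^{-j/2})$ for $j=0,\dots,4$.
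\item[(b)] $\E[\Omega_r]\le2L^3$ for all $r$, and the event $\mathcal E:=\{\max_r\Omega_r\le L^4\}$ has probability at least $1-2/L$.
\item[(c)] If $r_0\le r$ and $\lambda^2(r-r_0)/J\le a$, then $\E\bigl[(w^\lambda_{i,r}/w^\lambda_{i,r_0})^2\mid\mathcal F_{r_0}\bigr]\le e^2L$.
\end{enumerate}
\end{lemma}

\subsection{Tracking Potentials}

Fix $\lambda\in\Lambda$.
A \emph{potential} is a function $p(\tau,y)$ of a time $\tau$ in a subinterval of $[0,1]$ and a score $y\in\mathbb R$.
We call it \emph{tame} if each of
$\partial_yp$, $\partial_y^2p$, $\partial_y^3p$, $\partial_\tau\partial_yp$, and $\partial_\tau^2p$
is bounded in absolute value by
\[
L^{20}\,\Phi(-\lambda)\,e^{\lambda y-\lambda^2\tau/2}.
\]
Here $\partial_y^2p$ and $\partial_\tau p$ must be locally Lipschitz, and their derivatives need only exist almost everywhere.
Write
\[
\mathcal G_Vp:=\partial_\tau p+\frac V2\,\partial_y^2p.
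\]
The following lemma says that the population average of tame potentials follows its drift.

\begin{lemma}\label{lem:tracking}
Fix $\lambda\in\Lambda$ and $0\le r_0\le r_1\le J$.
For each voter $i$, let $p_i$ be a tame potential on $[r_0/J,r_1/J]$ that is determined by $\mathcal F_{r_0}$.
Put $P_r:=\avg p_i(r/J,Y_{i,r})$.
Then the probability that $\mathcal E$ holds and
\[
P_{r_1}>P_{r_0}+\frac1J\sum_{r=r_0}^{r_1-1}\avg(\mathcal G_{V_{i,r}}p_i)(r/J,Y_{i,r})+\frac{\Phi(-\lambda)}L
\]
is $O(L^{-6})$.
\end{lemma}

\begin{proof}
Expand $p_i((r+1)/J,Y_{i,r}+X_{i,r})$ around $(r/J,Y_{i,r})$, where all derivatives below are evaluated.
This gives
\[
P_{r+1}-P_r=\frac1J\avg\mathcal G_{V_{i,r}}p_i
+\underbrace{\avg X_{i,r}\,\partial_yp_i}_{=:\,\alpha_r}
+\underbrace{\avg\frac12\Bigl(X_{i,r}^2-\frac{V_{i,r}}J\Bigr)\partial_y^2p_i}_{=:\,\beta_r}
+\ \gamma_r.
\]
Let $C:=L^{20}\Phi(-\lambda)$.
By tameness,
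\[
|\gamma_r|\le C\avg w_{i,r}\,e^{\lambda|X_{i,r}|}\bigl(|X_{i,r}|^3+|X_{i,r}|/J+1/J^2\bigr).
\]
\Cref{lem:moments} thus yields $\E\sum_r|\gamma_r|=O(CL^3J^{-1/2})=O(L^{-7})\Phi(-\lambda)$.

Both $\alpha_r$ and $\beta_r$ have mean zero given $\mathcal F_r$.
By Minkowski's inequality and \Cref{lem:moments}(a), the conditional variance of $\beta_r$ is $O(C^2\Omega_r^2/J^2)$.
For $\alpha_r$, we use the filter.
We have $\alpha_r=\ip{F_rg}{\xi_{r+1}}$ with $g:=\avg(\partial_yp_i)u_i$.
For any unit vector $g'$, the Cauchy--Schwarz inequality and \eqref{eq:res} give
\[
\ip{g}{F_rg'}^2\le C^2\Bigl(\avg w_{i,r}|\ip{u_i}{F_rg'}|\Bigr)^2\le C^2\Omega_r^2\ip{g'}{F_rK_rF_rg'}\le\frac{C^2\Omega_r^2}J.
\]
Hence the conditional variance of $\alpha_r$, which equals $\|F_rg\|^2/J$, is at most $C^2\Omega_r^2/J^2$.

It follows that $\sum_r(\alpha_r+\beta_r)\mathbf 1[\Omega_r\le L^4]$ has mean zero and variance $O(C^2L^8/J)=O(L^{-12})\Phi(-\lambda)^2$.
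On $\mathcal E$, the indicators all equal $1$.
The lemma follows from the inequalities of Chebyshev and Markov.
\end{proof}

We use two kinds of potentials.
The first is a smoothed step.
Let $U$ be the function with $U(-\infty)=0$, $U'(x)=\varphi(x)$ for $x\le0$, and $U'(x)=\varphi(x/\sqrt\kappa)$ for $x\ge0$.
Then $0\le U\le\Phi$ and $U(L)=1-o(1)$.
For $b\in[0,1]$, set
\[
S_b(\tau,y):=U\left(\frac{y-\lambda}{\sqrt{b(1-\tau)+\omega^2}}\right).
\]

The second kind is convex, and is needed only when $\lambda^2>a$.
In that case, let $r_0$ be the smallest integer with $\lambda^2(1-r_0/J)\le a$, and put
\[
\eta:=1-r_0/J\qquad\text{and}\qquad\rho:=\sqrt{\eta+\omega^2}.
\]
Note that $a-1\le\lambda^2\eta\le a$ and $L^{-2}\le\eta<1$.
Define
\[
h_0(x):=(x+1)_+^4\qquad\text{and}\qquad\Psi(x):=\Phi(x)+10\bigl(x+\sqrt a/4\bigr)_+^4.
\]
For $h\in\{h_0,\Psi\}$, $b\in[0,1]$, and $\tau\le\tau_1\le1$, set
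\[
Q_{h,b,\tau_1}(\tau,y):=\E\,h\left(\frac{y-\lambda+\sqrt{b(\tau_1-\tau)}\,Z}{\rho}\right).
\]

\begin{lemma}\label{lem:potentials}
The following hold for large $L$, where (b)--(d) assume $\lambda^2>a$.
\begin{enumerate}
\item[(a)] $S_b$ is tame, and $\mathcal G_VS_b\le\frac12(\kappa b-V)_+\,|\partial_y^2S_b|$ whenever $V\le b$.
\item[(b)] $Q_{h,b,\tau_1}$ is tame, and $\mathcal G_VQ_{h,b,\tau_1}\le0$ whenever $V\le b$.
\item[(c)] $Q_{h_0,1-\delta^3,1}(1-\eta,y)\le\Psi((y-\lambda)/\rho)$ for all $y$.
\item[(d)] $Q_{\Psi,1,1-\eta}(0,0)\le(1+o(1))\Phi(-\lambda)$.
\end{enumerate}
\end{lemma}

\subsection{Gaussian Tails}

We can now bound the final scores.

\begin{proposition}\label{prop:scores}
With probability $1-o(1)$, every $\lambda\in\Lambda$ satisfies
\[
\frac1n\bigl|\{i\in N:Y_{i,J}\ge\lambda+L^{-2}\}\bigr|\le(1+o(1))\,\Phi(-\lambda).
\]
\end{proposition}

\begin{proof}
Fix $\lambda\in\Lambda$.
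We prove the bound on the event $\mathcal E$, outside a further event of probability $O(L^{-5})$.
A union bound over $\Lambda$ then completes the proof.

We will choose a block $r_0$ with $\lambda^2(1-r_0/J)\le a$.
For each voter $i$, we will also choose a nonnegative tame potential $p_i$ on $[r_0/J,1]$ and a vector $\tilde u_i$ of norm at most $1$, both determined by $\mathcal F_{r_0}$.
With $d_{i,r}:=\ip{\tilde u_i}{T_r\tilde u_i}\in[0,1]$, they will satisfy, for $r_0\le r<J$,
\begin{align}
\avg p_i(r_0/J,Y_{i,r_0})&\le(1+o(1))\,\Phi(-\lambda),\label{eq:start}\\
\mathcal G_{V_{i,r}}p_i&\le2d_{i,r}\,|\partial_y^2p_i|,\label{eq:drift}\\
\avg w^\lambda_{i,r_0}d_{i,r}&\le\Omega_{r_0}/J.\label{eq:defect}
\end{align}

\medskip\noindent\emph{Case 1: $\lambda^2\le a$.}
Let $r_0:=0$, $\tilde u_i:=u_i$, and $p_i:=S_{b_i}$ with $b_i:=\|u_i\|^2$.
Then $p_i(0,0)\le\Phi(-\lambda/\sqrt{1+\omega^2})$, which gives \eqref{eq:start} by \eqref{eq:mills}.
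\Cref{lem:variance} shows that $\kappa b_i-2d_{i,r}\le V_{i,r}\le b_i$, so \eqref{eq:drift} follows from \Cref{lem:potentials}(a).
By \eqref{eq:res}, the left-hand side of \eqref{eq:defect} is $\tr(T_rF_*K_*F_*)\le(\tr T_r)/J^2\le1/J$.

\medskip\noindent\emph{Case 2: $\lambda^2>a$.}
Take $r_0$, $\eta$, and $\rho$ as defined before \Cref{lem:potentials}.
First apply \Cref{lem:tracking} from block $0$ to block $r_0$, giving every voter the potential $Q_{\Psi,1,1-\eta}$.
By \Cref{lem:potentials}(b) and (d), we obtain
\begin{equation}\label{eq:phaseone}
\avg\Psi\left(\frac{Y_{i,r_0}-\lambda}\rho\right)\le(1+o(1))\,\Phi(-\lambda).
\end{equation}
Call voter $i$ \emph{damped} if $\|u_i\|^2-\frac\delta2\ip{u_i}{\Pi_{r_0}u_i}\le1-\delta^3$, and \emph{free} otherwise.
Let $p_i:=Q_{h_0,1-\delta^3,1}$ for damped voters and $p_i:=S_1$ for free voters.
For all voters, let $\tilde u_i:=(I-\Pi_{r_0})u_i$.

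At time $r_0/J=1-\eta$, both potentials are at most $\Psi((y-\lambda)/\rho)$.
For damped voters this is \Cref{lem:potentials}(c), and for free voters it holds because $U\le\Phi\le\Psi$.
Thus \eqref{eq:phaseone} implies \eqref{eq:start}.

A damped voter has $V_{i,r}\le1-\delta^3$ for all $r\ge r_0$ by \Cref{lem:variance}, so her drift is nonpositive.
A free voter has $\|u_i\|^2>1-\delta^3$ and $\|\Pi_{r_0}u_i\|^2\le\ip{u_i}{\Pi_{r_0}u_i}<2\delta^2$.
Splitting $u_i=\Pi_{r_0}u_i+\tilde u_i$ gives $\ip{u_i}{T_ru_i}\le4\delta^2+2d_{i,r}$.
By \Cref{lem:variance},
\[
V_{i,r}\ge(1-2\delta)(1-\delta^3)-8\delta^2-4d_{i,r}\ge\kappa-4d_{i,r}.
\]
Together with \Cref{lem:potentials}(a), this proves \eqref{eq:drift}.
Finally, \eqref{eq:res} shows that $(I-\Pi_{r_0})K_{r_0}(I-\Pi_{r_0})\preceq I/J^2$.
Hence the left-hand side of \eqref{eq:defect} is at most $\Omega_{r_0}(\tr T_r)/J^2\le\Omega_{r_0}/J$.

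\medskip
It remains to combine \eqref{eq:start}--\eqref{eq:defect}, which is done in the same way in both cases.
By the Cauchy--Schwarz inequality, \Cref{lem:moments}, and \eqref{eq:defect},
\begin{align*}
\E\avg w^\lambda_{i,r}d_{i,r}
&\le\Bigl(\E\avg w^\lambda_{i,r_0}\bigl(w^\lambda_{i,r}/w^\lambda_{i,r_0}\bigr)^2\Bigr)^{1/2}
\Bigl(\E\avg w^\lambda_{i,r_0}d_{i,r}^2\Bigr)^{1/2}\\
&\le(2e^2L^4)^{1/2}(2L^3/J)^{1/2}=O(L^{-26}).
\end{align*}
By \eqref{eq:drift} and tameness, the total drift from block $r_0$ to block $J$ is therefore at most a nonnegative random variable with mean $O(L^{-6})\Phi(-\lambda)$.
This variable exceeds $\Phi(-\lambda)/L$ with probability $O(L^{-5})$.
\Cref{lem:tracking} and \eqref{eq:start} now give
\[
\avg p_i(1,Y_{i,J})\le(1+o(1))\,\Phi(-\lambda).
\]
If $Y_{i,J}\ge\lambda+L^{-2}$, then $p_i(1,Y_{i,J})$ is at least $U(L)=1-o(1)$ for a step potential and at least $1$ for a convex potential.
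The claimed bound follows.
\end{proof}

The scores are not yet the true errors.
We finish by showing that the last $k_2$ draws make up the difference.

\begin{proof}[Proof of \Cref{thm:sampling}]
We have $\|\hat e\|_\infty\le2J^5B=2\sqrt k/J^5$ and $\sqrt{k_1}/k_2\le J/\sqrt k$.
Since $\hat e$ has mean zero, the last line of \Cref{alg:sampling} defines a distribution with probabilities in $[0,2/m]$.
This proves (a).

The operators $F_*$ and $F_r$ are self-adjoint, so the definitions give
\begin{equation}\label{eq:split}
\frac1{\sqrt{k_1}}\sum_{j=1}^{k_1}v_i(c_j)=Y_{i,J}+\ip{v_i}{e}.
\end{equation}
We claim that $e$ is small.
An operator between $0$ and $I$ has squared Hilbert--Schmidt norm at most its trace.
Also, $\tr(I-F_*)\le J^2$ and $\tr(I-F_r)\le\tr\Pi_r+J\le J^3+J$.
Therefore
\[
\|I-F_*F_r\|_{\mathrm{HS}}\le\|I-F_*\|_{\mathrm{HS}}+\|I-F_r\|_{\mathrm{HS}}\le3J^{3/2}.
\]
The terms of $e$ are martingale differences, and each $\xi_r$ has covariance $I/J$.
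Hence $\E\|e\|^2\le9J^3$, and $\|e\|\le J^2$ with probability at least $1-9/J$.
In that event, since $v_i$ has mean zero,
\begin{equation}\label{eq:truncate}
|\ip{v_i}{e-\hat e}|\le\|v_i\|_\infty\cdot\frac{\|e\|^2}{J^5B}\le\frac1J\qquad\text{for all }i.
\end{equation}

Condition on $\mathcal F_J$.
The sum $\sum_{j>k_1}v_i(c_j)$ has mean $-\sqrt{k_1}\ip{v_i}{\hat e}$.
Its terms are independent, are bounded by $B$, and have second moment at most $2$.
By Bernstein's inequality, it exceeds its mean by more than $L^{-2}\sqrt{k_1}$ with probability at most
\[
\exp\left(-\frac{k_1L^{-4}}{4k_2+\frac43B\sqrt{k_1}}\right)\le\exp\left(-\frac J{20L^4}\right)\le e^{-L^3}.
\]
Thus, with probability at least $1-1/L$, this happens for a fraction of voters that is at most $Le^{-L^3}=o(\Phi(-L))$.
By \eqref{eq:split} and \eqref{eq:truncate}, every other voter satisfies
\[
\sum_{j=1}^kv_i(c_j)\le\sqrt{k_1}\,\bigl(Y_{i,J}+2L^{-2}\bigr).
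\]

Now let $\lambda\in[1/L,L]$, and choose $\lambda'\in\Lambda$ with $\lambda-4L^{-2}\le\lambda'\le\lambda-3L^{-2}$.
If one of these other voters has $\sum_jv_i(c_j)\ge\lambda\sqrt k$, then $Y_{i,J}\ge\lambda'+L^{-2}$.
By \Cref{prop:scores} and \eqref{eq:mills}, the fraction of such voters is at most $(1+o(1))\Phi(-\lambda')=(1+o(1))\Phi(-\lambda)$.
This proves (b).
\end{proof}

\section{Discussion}

We have shown that, for large committees, a designer who cares about voters falling short of their proportional share does not have to choose a threshold.
One rule asymptotically matches all the specialized rules of \citet{HPS25} at once.
The conflict that remains involves thresholds above the share, and its price lies between $3/2$ and $2$.
Since \Cref{thm:sampling} allows arbitrary bounded functions, it also applies to voters with additive utilities.

Our result is asymptotic and does not answer the question in every regime.
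We have made no effort to optimize the constants, and the committee sizes required by the proof are far beyond practical ones.
The theorem assumes $m\ge k^2$, and it does not cover flexibilities for which $ks(1-s)$ is small.
Most importantly, it gives no multiplicative guarantee for exponentially small groups.
We do not know whether an absolute constant factor is achievable for all $s$, $t$, $k$, and $m$, with no such exception.
That question asks for a committee at which the average density of voters is bounded on balls of every radius.
It is thus a discrete relative of the weak-type problem for the Hardy--Littlewood maximal function in high dimension (see, e.g., \citealp{SS26}), and it may well require different methods.

\appendix

\section{Omitted Proofs}
\label{app:omitted}

\subsection{Proof of \Cref{lem:normal}}

We use the following form of Cram\'er's theorem, due to \citet{Fel43}.
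Let $S$ be a sum of independent mean-zero variables, each bounded in absolute value by $1$, and let $\sigma^2$ be its variance.
Then $\Pr[S\le-x\sigma]=(1+o(1))\Phi(-x)$ as $\sigma\to\infty$, uniformly for $0\le x\le\sigma^{1/5}$.
For negative $x$, the same estimate follows from the Berry--Esseen theorem.

Draw $k$ candidates independently and uniformly, and let $X'$ count the draws in the fixed set.
The estimate above applies to $S=X'-sk$ with $\sigma=\sigma_s$.
Replacing the repeated draws by distinct, uniformly chosen unused candidates produces a uniformly random committee.
In this coupling, $|X-X'|$ is at most the number of repeats.
Given the past, each draw is a repeat with probability at most $k/m\le1/k$.
Hence there are $j$ or more repeats with probability at most $\binom kjk^{-j}\le1/j!$.

Take $j=\lceil\sigma_s^{1/2}\rceil$.
Then $1/j!=o(\Phi(-\sigma_s^{1/10}))$.
Moreover, changing $x$ by $j/\sigma_s$ changes $\Phi(-x)$ by a factor of $1+o(1)$ when $|x|\le\sigma_s^{1/10}$.
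The lemma follows.
\qed

\subsection{Proof of \Cref{lem:moments}}

We first bound $\|F_ru_i\|_\infty$.
Suppose that $K$ is a convex combination of operators $x\otimes x$ with $\|x\|\le1$ and $\|x\|_\infty\le B'$.
Then $\|Kg\|_\infty\le B'\|g\|$ for all $g$.
Since $u_i=v_i-J^2K_*u_i$, this gives $\|u_i\|_\infty\le2J^2B$.
Consequently, $\|K_rg\|_\infty\le2J^2B\|g\|$.
The identity $\cut(G)=G\res(G)$ then gives $\|\Pi_rg\|_\infty\le2J^5B\|g\|$.
From $F_ru_i=u_i-(\delta\Pi_r+JK_r)F_ru_i$, we conclude that $\|F_ru_i\|_\infty\le6J^5B$.

Given $\mathcal F_r$, the increment $X_{i,r}$ is therefore a sum of independent mean-zero terms.
Each is bounded by $6J^5B/\sqrt{k_1}\le9/J^5$, and their total variance is at most $1/J$.
Using $e^x\le1+x+(1+|x|)x^2/2$ for $|x|\le1$, we obtain
\begin{equation}\label{eq:mgf}
\E\bigl[e^{\theta X_{i,r}}\mid\mathcal F_r\bigr]\le\exp\left((1+L^{-2})\frac{\theta^2}{2J}\right)\qquad\text{for }|\theta|\le\sqrt J.
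\end{equation}

Part (a) follows from \eqref{eq:mgf} with $\theta=\pm\sqrt J$, because $|x|^je^{\lambda|x|}=O(J^{-j/2})\,e^{\sqrt J|x|}$.

With $\theta=\lambda\le L$, inequality \eqref{eq:mgf} shows that $e^{-r/(2J)}\Omega_r$ is a nonnegative supermartingale.
Since $\Omega_0=L^3$ and $e^{1/2}<2$, part (b) follows from the maximal inequality for nonnegative supermartingales.

For part (c), put $\Delta:=(r-r_0)/J\le1$ and apply \eqref{eq:mgf} repeatedly with $\theta=2\lambda$.
The expectation is at most $\exp\bigl(2(1+L^{-2})\lambda^2\Delta-\lambda^2\Delta\bigr)\le e^{a+2}=e^2L$.
\qed

\subsection{Proof of \Cref{lem:potentials}}

We use two elementary bounds.
For $\theta\ge0$, completing the square gives
\begin{equation}\label{eq:square}
(1+|x|)^3e^{-x^2/2}=O\bigl((1+\theta)^3\bigr)\,e^{\theta x+\theta^2/2}.
\end{equation}
Also, by \eqref{eq:mills},
\begin{equation}\label{eq:convert}
e^{\lambda(y-\lambda)+\lambda^2(1-\tau)/2}=O(L)\,\Phi(-\lambda)\,e^{\lambda y-\lambda^2\tau/2}.
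\end{equation}

\medskip\noindent\emph{Part (a).}
Write $\varrho:=\sqrt{b(1-\tau)+\omega^2}$ and $x:=(y-\lambda)/\varrho$.
Then
\[
\partial_\tau S_b=\frac{b\,xU'(x)}{2\varrho^2}\qquad\text{and}\qquad\partial_y^2S_b=\frac{U''(x)}{\varrho^2}.
\]
For $x\le0$, we have $U''=-xU'\ge0$, so $\mathcal G_VS_b=\frac12(V-b)\,\partial_y^2S_b\le0$.
For $x\ge0$, we have $U''=-xU'/\kappa\le0$, so $\mathcal G_VS_b=\frac12(\kappa b-V)\,|\partial_y^2S_b|$.
This proves the drift bound.

The function $U''$ is Lipschitz.
Each derivative in the definition of tameness is $O(\omega^{-4})(1+|x|)^3e^{-x^2/2}$.
Apply \eqref{eq:square} with $\theta=\lambda\varrho\le2L$, noting that $\theta x=\lambda(y-\lambda)$ and $\theta^2\le\lambda^2(1-\tau)+1$.
By \eqref{eq:convert}, each derivative is $O(L^{16})\Phi(-\lambda)e^{\lambda y-\lambda^2\tau/2}$, so $S_b$ is tame.

\medskip\noindent\emph{Part (b).}
The function $h_0$ is convex.
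So is $\Psi$: both summands are convex on $(-\infty,0]$, and for $x\ge0$ we have $\Psi''(x)\ge120a/16-1>0$.
Hence $Q:=Q_{h,b,\tau_1}$ is convex in $y$.
It also satisfies the heat equation $\partial_\tau Q=-\frac b2\partial_y^2Q$.
Therefore $\mathcal G_VQ=\frac12(V-b)\partial_y^2Q\le0$.

Let $\theta:=\lambda\rho$, so that $a-1\le\theta^2\le a+1$.
For any $x_1$, the first four derivatives of $(x+x_1)_+^4$ are at most $24e^{\theta(x+x_1)}$.
For $x_1\in\{1,\sqrt a/4\}$, we have $e^{\theta x_1}\le L^{1/3}$.
By \eqref{eq:square}, the first four derivatives of $\Phi$ are $O(a^{3/2}\sqrt L)\,e^{\theta x}$ in absolute value.
Thus $|h^{(j)}(x)|\le Le^{\theta x}$ for $1\le j\le4$.
Since $\rho\ge1/L$, taking expectations gives
\[
|\partial_y^jQ|\le L^5\,e^{\lambda(y-\lambda)+\lambda^2(1-\tau)/2}\qquad(1\le j\le4).
\]
Tameness follows from \eqref{eq:convert} and the heat equation.

\medskip\noindent\emph{Part (c).}
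Let $x:=(y-\lambda)/\rho$ and $b:=1-\delta^3$.
Since $h_0$ is convex and $\eta\le\rho^2$, the left-hand side is at most $g(x):=\E(x+1+\sqrt b\,Z)_+^4$.

If $x\ge-\sqrt a/5$, then $x+\sqrt a/4\ge\sqrt a/20$ is large, and
\[
g(x)\le8\bigl((x+1)_+^4+3\bigr)\le10\bigl(x+\sqrt a/4\bigr)^4\le\Psi(x).
\]
Suppose instead that $x<-\sqrt a/5$.
For $z>0$, we have
\begin{equation}\label{eq:fourth}
\E(Z-z)_+^4=\int_0^\infty\zeta^4\varphi(z+\zeta)\,d\zeta\le\frac{24\,\varphi(z)}{z^5}.
\end{equation}
Take $z:=(|x|-1)/\sqrt b\ge1$.
Since $\delta^3|x|\ge a^{1/8}/5\ge6$, we get
\[
z^2\ge(x^2-2|x|)(1+\delta^3)\ge x^2+\delta^3x^2-4|x|\ge x^2+2|x|.
\]
By \eqref{eq:fourth} and \eqref{eq:mills}, $g(x)\le24e^{-|x|}\varphi(x)\le\Phi(x)\le\Psi(x)$.

\medskip\noindent\emph{Part (d).}
With $z:=(\lambda-\rho\sqrt a/4)/\sqrt{1-\eta}$, we have
\[
Q_{\Psi,1,1-\eta}(0,0)=\Phi\left(\frac{-\lambda}{\sqrt{1+\omega^2}}\right)+\frac{10(1-\eta)^2}{\rho^4}\,\E(Z-z)_+^4.
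\]
The first term is $(1+o(1))\Phi(-\lambda)$ by \eqref{eq:mills}.
For the second, note that $\rho=(1+o(1))\sqrt\eta$ and $\sqrt a=(1+o(1))\lambda\sqrt\eta$.
Hence $\rho\sqrt a/4\le\lambda\eta/3$, so $z>0$ and
\[
z^2\ge\lambda^2\,\frac{1-2\eta/3}{1-\eta}\ge\lambda^2\Bigl(1+\frac\eta3\Bigr).
\]
By \eqref{eq:fourth}, the second term is at most
\[
\frac{240}{(\lambda^2\eta)^2}\,e^{-\lambda^2\eta/6}\cdot\frac{\varphi(\lambda)}\lambda.
\]
This is $o(\Phi(-\lambda))$, because $\lambda\ge1$ and $\lambda^2\eta\ge a-1\to\infty$.
\qed

\end{document}
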